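\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}

\title{The Exact Ground-State Staircase of the XY Model with Ring Frustration
and Its Stability under Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The antiferromagnetic XY ring with an odd number $N$ of spins has two gapless
phases, but its ground state at finite $N$ has been located only asymptotically
or numerically. We determine it for every odd $N$. For anisotropy $0<\gamma<1$
there are exactly $N$ level crossings as the field runs over the real line. Each
is transversal, lies in an explicit interval, flips the parity and moves the
quasiparticle momentum by one step. For $\gamma\geq1$ there is no crossing at
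nonzero field. We then add any weak finite-range interaction that respects
translation, reflection and parity. Both gapless phases and all $N$ crossings
survive up to a coupling that is independent of $N$. This proves, at weak
coupling, the behavior seen numerically in the nonintegrable XYZ ring in a field.
\end{abstract}

\section{Introduction}

We consider the spin-1/2 ring
\begin{equation}
H=\sum_{j=1}^{N}\left(\frac{1+\gamma}{2}\sigma_j^x\sigma_{j+1}^x
+\frac{1-\gamma}{2}\sigma_j^y\sigma_{j+1}^y\right)-h\sum_{j=1}^{N}\sigma_j^z ,
\label{H}
\end{equation}
with $\sigma_{N+1}=\sigma_1$, $\gamma>0$ and $N$ odd, so that the N\'eel pattern
cannot close. The Jordan-Wigner transformation turns (\ref{H}) into free
fermions $c_j$ \cite{LSM,Katsura}. Their boundary condition, $c_{N+1}=-Pc_1$,
depends on the parity $P=(-1)^M$ of the number $M$ of up spins. Ignoring this
dependence gives the ``c-cycle'' problem. Keeping it gives the ``a-cycle''
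problem, which is the spin model itself.

The frustrated a-cycle problem was diagonalized by Dong, Li and Chen for
$\gamma=1$ \cite{DLC} and by Dong and Li for general $\gamma$ \cite{DL}. For
$0<h<1$, Ref.~\cite{DL} found a gapless phase I with a unique ground state when
$h>1-\gamma^2$, and a gapless phase II with a ground doublet when
$h<1-\gamma^2$. In phase II it reduced the ground state to two candidates of
opposite parity and left the choice between them open. The line $h=0$ was studied
in Ref.~\cite{MGF}. Catalano \emph{et al.} \cite{Cat} described phase II as a
chiral region with repeated level crossings. They also observed, by exact
diagonalization, that the ground state of the XYZ ring in a field passes through
all allowed momenta. Sacco Shaikh \emph{et al.} \cite{Sacco} worked out the phase
diagram for $N\to\infty$, including the quartic dispersion on the line
$h=1-\gamma^2$, and noted that finite $N$ has to be treated numerically. With
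interactions, a one-kink band on odd rings was constructed by Datta and Kennedy
for the XXZ model near its Ising limit \cite{DK}.

In this paper we prove two results. Theorem~\ref{T1} gives the ground state of
(\ref{H}) for every odd $N$. It includes the regime $N\gamma\lesssim1$, where the
energy difference between the two fermionic vacua is as large as the level
spacing and the usual large-$N$ argument fails. Theorem~\ref{T2} shows that the
whole sequence of crossings and both gapless phases persist under weak
nonintegrable interactions, uniformly in $N$. It holds for every $0<\gamma<1$ and
is not an expansion around the Ising limit.

Section~\ref{S2} recalls the diagonalization. Section~\ref{S3} derives the exact
phase diagram, and Section~\ref{S4} extends it to the interacting ring.
Section~\ref{S5} concludes.

\section{Diagonalization}
\label{S2}

This section restates the solution of Ref.~\cite{DL}. Put $\theta=\pi/N$. In the
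odd channel ($P=-1$) the fermion momenta $q$ are the even multiples of $\theta$.
In the even channel ($P=+1$) they are the odd multiples. With
$c_q=N^{-1/2}\sum_je^{\ii qj}c_j$, define $\omega(q)\geq0$, $\Theta(q)$ and
$\eta_q$ by
\begin{equation}
\omega e^{\ii\Theta}=\cos q-h+\ii\gamma\sin q,\qquad
\eta_q=\frac{1+e^{\ii\Theta}}{2}\,c_q+\frac{1-e^{\ii\Theta}}{2}\,c_{-q}^\dagger .
\label{bog}
\end{equation}
For $|h|<1$ the Hamiltonian in either channel is
\begin{equation}
H=\sum_q\omega(q)\,(2\eta_q^\dagger\eta_q-1).
\end{equation}
Here $\eta_0=c_0$ and $\eta_\pi=c_\pi^\dagger$. Hence the vacuum $\Omega^o$ of
the odd channel has $P=+1$ and momentum $0$, and the vacuum $\Omega^e$ of the
even channel has $P=-1$ and momentum $\pi$. Both violate the parity constraint,
so the spin states are those with an odd number of quasiparticles. For $h\geq1$
the same holds with $\eta_0=c_0$ and with $\omega(0)$ replaced by $1-h$.

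The lowest states of each channel therefore contain one quasiparticle. For
$0\leq m\leq N$, we call the span of $\eta_{\pm m\theta}^\dagger\Omega$
\emph{level $m$}. Write
\[
x_m=\cos m\theta,\qquad \delta_m=x_m-x_{m+1},\qquad \omega_m=\omega(m\theta).
\]
The energy of level $m$ is
\begin{equation}
E_m=2\omega_m-(-1)^mD-{\sum_{j=0}^{N}}{}''\,\omega_j,\qquad
D={\sum_{j=0}^{N}}{}''(-1)^j\omega_j ,
\label{Em}
\end{equation}
where the double prime halves the two end terms. Adjacent levels are compared by
\begin{equation}
F_m=\tfrac12(E_{m+1}-E_m)=\omega_{m+1}-\omega_m+(-1)^mD .
\label{Fm}
\end{equation}
The spin flip $\prod_j\sigma_j^x$ maps level $m$ at field $h$ to level $N-m$ at
field $-h$. For the free model we may thus take $h\geq0$.

We also use $\omega^2=Q(\cos q)$, where $Q(x)=(x-h)^2+\gamma^2(1-x^2)$. For
$\gamma<1$,
\begin{equation}
Q(x)=\kappa^2(x-a)^2+\gamma^2(1-\kappa^2a^2),\qquad
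\kappa=\sqrt{1-\gamma^2},\qquad a=h/\kappa^2 .
\label{Q}
\end{equation}

\section{The phase diagram}
\label{S3}

Set $y_0=1$, $y_N=-1$, and
$y_m=\frac12(x_{m-1}+x_{m+1})=\cos\theta\cos m\theta$ for $0<m<N$.

\begin{theorem}\label{T1}
Let $N\geq3$ be odd.

(a) For $0<\gamma<1$ there are $N$ fields $h_0>h_1>\dots>h_{N-1}$, with
\begin{equation}
(1-\gamma^2)\,y_{m+1}<h_m<(1-\gamma^2)\,y_m,\qquad h_{N-1-m}=-h_m,
\label{window}
\end{equation}
such that the ground space is given by Table~\ref{tab}. At $h=h_m$ it consists of
levels $m$ and $m+1$, and $\partial_hF_m>0$. If $\gamma\geq\tan\theta$, then also
\begin{equation}
\left|h_m-(1-\gamma^2)\cos\frac{\theta}{2}\,\cos\frac{(2m+1)\theta}{2}\right|
\leq\frac{\gamma\,(N\gamma)^{3/2}}{\sinh N\gamma}.
\label{loc}
\end{equation}

(b) For $\gamma\geq1$ the ground space is level $0$ for $h>0$ and level $N$ for
$h<0$.
\end{theorem}

\begin{table}[ht]
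\centering
\caption{Ground states for $0<\gamma<1$. In the two middle rows $0<m<N$.}
\label{tab}
\medskip
\begin{tabular}{|l|c|c|c|c|}\hline
Field & States & Parity & Momentum & Degeneracy\\\hline
$h>h_0$ & $\eta_0^\dagger\Omega^o$ & $-1$ & $0$ & $1$\\
$h_m<h<h_{m-1}$, $m$ odd & $\eta_{\pm m\theta}^\dagger\Omega^e$ & $+1$
 & $\pi\pm m\theta$ & $2$\\
$h_m<h<h_{m-1}$, $m$ even & $\eta_{\pm m\theta}^\dagger\Omega^o$ & $-1$
 & $\pm m\theta$ & $2$\\
$h<h_{N-1}$ & $\eta_\pi^\dagger\Omega^e$ & $+1$ & $0$ & $1$\\\hline
\end{tabular}
\end{table}

For $N=3$ the four energies are $1-h-2\omega_2$, $-1-h$, $-1+h$ and
$1+h-2\omega_1$. The theorem follows by inspection, with
$h_0=\sqrt{1-3\gamma^2/4}-1/2$ and $h_1=0$. In the rest of this section
$N\geq5$.

We first express the sign of $F_m$ through an elementary function. Write
(\ref{Fm}) as $F_m=\sum_jb_j\omega_j$ and note that $\sum_jb_j=0$. Since
$\pi\omega=\int_0^\infty\ln(1+\omega^2/\epsilon^2)\,d\epsilon$,
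\begin{equation}
F_m=\frac1\pi\int_0^\infty d\epsilon\sum_{z:\,Q(z)=-\epsilon^2}L_m(z),\qquad
L_m(z)=\sum_jb_j\ln|z-x_j| .
\label{log}
\end{equation}
For $h>1$ this formula uses $\omega_0=|1-h|$. The correct value $1-h$ only lowers
$E_0$ relative to the other levels, so we may use (\ref{log}) to prove that level
$0$ is lowest.

The Chebyshev polynomials $T_N(z)\mp1$ have the zeros $\cos j\theta$,
$0\leq j<2N$, with $j$ even and odd respectively. Hence
\begin{equation}
L_m(z)=\ln\left|\frac{z-x_{m+1}}{z-x_m}\right|
+\frac{(-1)^m}{2}\ln\left|\frac{T_N(z)-1}{T_N(z)+1}\right| .
\label{L}
\end{equation}
For $z=\cos(\alpha-\ii t)$ with $t>0$ we have
$|T_N(z)\mp1|=\cosh Nt\mp\cos N\alpha$. So $L_m(z)>0$ exactly when
\begin{equation}
\frac{|z-x_{m+1}|^2-|z-x_m|^2}{|z-x_{m+1}|^2+|z-x_m|^2}
>\frac{\cos N(\alpha-m\theta)}{\cosh Nt}.
\label{crit}
\end{equation}

Two estimates will verify (\ref{crit}). Put $\cosh t=1+\delta_0w$. The Taylor
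coefficients of $T_N$ at $1$ give
\[
\cosh Nt=1+\sum_{k\geq1}\frac{(2N^2\delta_0w)^k}{(2k)!}
\prod_{l<k}\left(1-\frac{l^2}{N^2}\right).
\]
All terms are nonnegative and nondecreasing in $N$. Their values at $N=5$ yield
\begin{equation}
\cosh Nt\geq1+4.7w+3.6w^2+0.97w^3+0.1w^4 .
\label{cheb}
\end{equation}
Next let $z=a+\ii\beta$ with $0\leq a\leq1$. Then $\cos\alpha=a/\cosh t$ and
$\beta^2=\tanh^2t\,(\sinh^2t+1-a^2)$. Both $\tanh^2t$ and $\tanh t\sinh t$ are at
most $2(\cosh t-1)$, so
\begin{equation}
\beta^2\leq4\delta_0^2w^2+2\delta_0w\,(1-a^2).
\label{beta}
\end{equation}

\subsection{The gapped phase and the gapless phase I}

We claim that $L_0(z)>0$ for $\mathrm{Re}\,z\geq1$. On the line
$\mathrm{Re}\,z=1$, the left side of (\ref{crit}) is
$(1+2\beta^2/\delta_0^2)^{-1}\geq(1+8w^2)^{-1}$. By (\ref{cheb}) and
$w^3\geq3w-2$,
\[
\cosh Nt-1-8w^2\geq w\,(4.5-4.1w+0.97w^2)>0 .
\]
So $L_0>0$ on that line. Moreover $L_0$ is harmonic for $\mathrm{Re}\,z>1$, tends
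to $0$ at infinity, and tends to $+\infty$ at $z=1$. The minimum principle proves
the claim.

Let $\gamma<1$ and $h\geq1-\gamma^2$, that is, $a\geq1$. By (\ref{Q}) the lowest
levels of the two channels are $0$ and $1$. The roots of $Q+\epsilon^2$ have mean
$a$, and $Q(1)+\epsilon^2>0$, so both have real part at least $1$. Therefore
\begin{equation}
F_0>0\qquad\text{for }a\geq1,
\label{F0}
\end{equation}
and level $0$ is the unique ground state.

Now let $\gamma\geq1$ and $h>0$. Then $Q$ is concave and $Q(-1)>Q(1)$. So level
$0$ is lowest in its channel, and the lowest level of the other channel is $1$ or
$N$. For $\gamma=1$ it is $1$. The only root in (\ref{log}) then exceeds $1$, so
$F_0>0$.

For $\gamma>1$ the roots are $z_1=\cosh t$ and $-z_2$, with $z_2>z_1>1$. Equation
(\ref{L}) gives $L_0(-z_2)>\ln[(z_1+x_1)/(z_1+1)]$, and hence
\[
L_0(z_1)+L_0(-z_2)>\ln\left[\left(1+\frac{\sin^2\theta}{\sinh^2t}\right)
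\tanh\frac{Nt}{2}\right]>0 .
\]
The last step uses
$e^{Nt}-1>\frac12N^2\sinh^2t\geq2\sinh^2t/\sin^2\theta$. Thus $E_1>E_0$.

Finally, $\frac12(E_N-E_0)=\omega_N-\omega_0+D$ is given by (\ref{log}) with
$L_m$ replaced by an odd function of $z$. At $z=\cosh t$ this function equals
$\ln[\coth^2(t/2)\tanh(Nt/2)]$. Its derivative in $t$ is
$N/\sinh Nt-2/\sinh t<0$. Since $z_1<z_2$, we get $E_N>E_0$. This proves part
(b).

\subsection{The gapless phase II}

Let $\gamma<1$ and $0\leq a\leq1$. By (\ref{Q}), the lowest level of each channel
is the one whose $x_m$ is nearest to $a$. For $y_{m+1}<a<y_m$ the two candidates
are levels $m$ and $m+1$. At $a=y_m$ with $m\geq1$ they are level $m$ and the
degenerate levels $m\pm1$. The first lemma shows that no step of the staircase is
skipped.

\begin{lemma}\label{L1}
For $1\leq m\leq(N-1)/2$ and $a=y_m$, we have $F_m=-F_{m-1}>0$.
\end{lemma}

\begin{proof}
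The equality follows from $\omega_{m-1}=\omega_{m+1}$. The roots in (\ref{log})
are $a\pm\ii\beta$, so it suffices to verify (\ref{crit}) at $z=a+\ii\beta$ for
all $\beta>0$. Put
\[
A=x_m-a=\delta_0\cos m\theta,\qquad
B=a-x_{m+1}=\sin\theta\sin m\theta,\qquad \psi=N(\alpha-m\theta).
\]
Then (\ref{crit}) reads
\begin{equation}
(B^2-A^2)\cosh Nt>(A^2+B^2+2\beta^2)\cos\psi .
\label{crit2}
\end{equation}
We have $0<A/B\leq\tan(\theta/2)/\tan\theta<1/2$, $1-a^2\leq2\sin^2m\theta$ and
$B\geq\sin^2\theta\geq1.8\,\delta_0$. Equation (\ref{beta}) therefore gives
\[
2\beta^2/B^2\leq X:=4.5w+2.5w^2 .
\]

If $w\geq1.8$, then (\ref{cheb}) gives $\cosh Nt>\frac53+\frac43X$. This implies
(\ref{crit2}) for any $\psi$.

If $w\leq1.8$, then $\cos\alpha\geq a-\delta_0w\geq a-B=x_{m+1}$, so
$\psi\leq\pi$. Also $\alpha\geq\alpha_0:=\arccos a$, and
\[
A\leq(\alpha_0-m\theta)\sin\alpha_0\leq\sqrt2\,(\alpha_0-m\theta)\sin m\theta .
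\]
Since $N\sin\theta>2\sqrt2$, it follows that $\psi\geq2A/B\geq2\arctan(A/B)$.
Hence $\cos\psi\leq(B^2-A^2)/(B^2+A^2)$. Now (\ref{crit2}) follows from
$\cosh Nt>1+X$.
\end{proof}

The second lemma shows that a level never returns once it has been left.

\begin{lemma}\label{L2}
Let $0\leq m\leq(N-1)/2$ and $\max(y_{m+1},0)\leq a\leq y_m$. If $F_m=0$, then
$\partial_hF_m>0$.
\end{lemma}

\begin{proof}
The function $u(q)=\partial_h\omega=(h-\cos q)/\omega$ increases from $-1$ to $1$
on $[0,\pi]$, because $u'=\gamma^2\sin q\,(1-h\cos q)/\omega^3$. Put
$u_j=u(j\theta)$ and $p_l=u_{l+1}-u_l>0$, so that $\sum_{l=0}^{N-1}p_l=2$.

\emph{Case $\gamma<\tan\theta$.} Summing by parts in (\ref{Fm}) gives
\[
\partial_hF_m=p_m-\frac12\sum_l(-1)^{l-m}p_l\geq u_{m+2}-u_{m-1}-1,
\]
with the convention $u_{-1}=-1$. Moreover
\[
h-x_{m+2}\geq(1-\tan^2\theta)\,y_{m+1}-x_{m+2}=\tan\theta\,\sin m\theta,
\]
and the inequality is strict for $m=0$. For $m=0,1$ we thus have $u_{m+2}>0$ and
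$u_{m-1}=-1$, which suffices. For $m\geq2$ we also use
$x_{m-1}-h\geq x_{m-1}-y_m=\sin\theta\sin m\theta$ and obtain
\[
\frac{h-x_{m+2}}{\gamma\sin(m+2)\theta}\geq\frac{m}{m+2}\geq\frac12,\qquad
\frac{x_{m-1}-h}{\gamma\sin(m-1)\theta}\geq\cos\theta\geq\frac45 .
\]
Hence $u_{m+2}-u_{m-1}\geq1/\sqrt5+4/\sqrt{41}>1$.

\emph{Case $\gamma\geq\tan\theta$.} Let $\omega_*=\min(\omega_m,\omega_{m+1})$.
We have $\omega_{m+1}u_{m+1}-\omega_mu_m=\delta_m$ and $|u|\leq1$. At a zero of
$F_m$ we also have $|\omega_{m+1}-\omega_m|=|D|$. Therefore
$\omega_*p_m\geq\delta_m-|D|$. Since $\partial_hF_m=p_m+(-1)^m\partial_hD$, it is
enough to prove
\begin{equation}
|D|+\omega_*|\partial_hD|<\delta_m .
\label{goal}
\end{equation}

We bound both terms by integrals along branch cuts. Such integrals are familiar
from the parity splitting of the unfrustrated ring \cite{DR}, but here the
constants matter. The branch points of $\omega(q)$ are $\pm\alpha\pm\ii t_0$,
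where now $\cos\alpha=\kappa a$ and $\tanh t_0=\gamma$. Cut the cylinder
vertically from these four points to infinity. For $\phi=\omega$ or $\phi=u$,
the residue theorem applied to $N\phi(q)/\sin Nq$ gives
\begin{equation}
\left|{\sum_j}''(-1)^j\phi(j\theta)\right|
\leq\frac{2N}{\pi}\int_{t_0}^\infty\frac{|\phi(\alpha+\ii t)|}{\sinh Nt}\,dt .
\label{cut}
\end{equation}

Put $S=\sin^2\alpha=1-\kappa^2a^2\geq\gamma^2$, $S'=1-h^2$ and $r=t-t_0$. At
$q=\alpha+\ii t$,
\begin{align*}
|\omega|^2&=4\kappa^2r\cdot\frac{\sinh(r/2)}{r}\cdot
\sinh\left(t_0+\tfrac r2\right)\cdot
\left|\sin\left(\alpha+\tfrac{\ii r}2\right)\right|\cdot
\left|\sin\left(\alpha+\ii t_0+\tfrac{\ii r}2\right)\right|,\\
|h-\cos q|^2&=\cos^2\alpha\,(\cosh t-\kappa)^2+S\sinh^2t .
\end{align*}
In the first line, each of the last four factors has logarithmic derivative in
$r$ between $0$ and $1/(2\gamma)$. For the two sines this follows from
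$\gamma\sinh y\cosh y\leq\gamma^2+\sinh^2y$, valid for all $y\geq0$. In the
second line, $\cosh t-\kappa$ and $\sinh t$ have logarithmic derivative at most
$1/\gamma$. Comparing with the values at $r=0$, we find
\[
1\leq\frac{|\omega|}{\sqrt{2\gamma r}\,(SS')^{1/4}}\leq e^{r/\gamma},\qquad
|h-\cos q|\leq\frac{\gamma}{\kappa}\sqrt{S'}\,e^{r/\gamma}.
\]

Let $n=N\gamma>\pi$. The power series in $\gamma$ show that
$t_0-\gamma\geq\frac23\gamma\ln(1/\kappa)$. Hence
$\sinh Nt\geq\kappa^{-1}e^{Nr}\sinh n$. The integrals in (\ref{cut}) are now
elementary, and they give
\begin{equation}
|D|\leq\frac{\gamma\,\Gamma\,(SS')^{1/4}}{n-1},\qquad
|\partial_hD|\leq\frac{\Gamma\,(SS')^{1/4}}{\sqrt S},\qquad
\Gamma=\frac{n}{\sinh n}\sqrt{\frac{2}{\pi(n-1)}} .
\label{Dbound}
\end{equation}

Next we bound $\omega_*$, which is the smallest of all the $\omega_j$. On
$[x_{l+1},x_l]$ the ratio $(x_l-a)/\sqrt{1-a^2}$ decreases with $a$, and
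$(a-x_{l+1})/\sqrt{1-a^2}$ increases. At the midpoint both are at most
$\sin(\theta/2)$, which is at most $\gamma/2$. So some $x_j$ lies within
$\frac12\gamma\sqrt S$ of $a$, and (\ref{Q}) gives
\begin{equation}
\omega_*\leq\tfrac{\sqrt5}{2}\,\gamma\sqrt S .
\label{omstar}
\end{equation}

Finally put $s=\sin(m+1)\theta$ and $g=\gamma/\tan\theta\in[1,n/\pi]$. We have
$1-y_{m+1}^2\leq2s^2$ and $\gamma^2y_{m+1}^2\leq g^2s^2$. If $y_{m+1}>0$, this
gives $S\leq(2+g^2)s^2$ and $S'\leq(2+2g^2)s^2$, so $SS'\leq12g^4s^4$. The last
bound is trivial for $m=(N-1)/2$, where $s=\cos(\theta/2)$. Since
$\delta_m=\tan(\theta/2)\,(\sin m\theta+s)\geq\theta s/2$, we obtain
\begin{equation}
\gamma\,(SS')^{1/4}/\delta_m\leq2\cdot12^{1/4}(n/\pi)^2 .
\label{SS}
\end{equation}
Equations (\ref{Dbound})--(\ref{SS}) combine to
\[
\frac{|D|+\omega_*|\partial_hD|}{\delta_m}\leq
\frac{2\cdot12^{1/4}}{\pi^2}\,\frac{n^3}{\sinh n}\sqrt{\frac{2}{\pi(n-1)}}
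\left(\frac1{n-1}+\frac{\sqrt5}{2}\right).
\]
The right side decreases for $n\geq\pi$ and is less than $0.88$ at $n=\pi$. This
proves (\ref{goal}).
\end{proof}

We can now finish part (a). Let $m<(N-1)/2$. By Lemma~\ref{L1} and (\ref{F0}),
$F_m$ is negative at $a=y_{m+1}$ and positive at $a=y_m$. By Lemma~\ref{L2} it
has exactly one zero in between, and that zero is simple. For $m=(N-1)/2$ the
spin flip gives a zero at $h=0$, and Lemma~\ref{L2} excludes any other in
$0\leq a\leq y_m$. Together with the spin flip, this proves (\ref{window}) and
Table~\ref{tab}.

For (\ref{loc}), note that
$\omega_{m+1}^2-\omega_m^2=\delta_m[2h-\kappa^2(x_m+x_{m+1})]$. The left side of
(\ref{loc}) therefore equals $(\omega_*+|D|/2)\,|D|/\delta_m$. By
(\ref{Dbound})--(\ref{SS}), $\omega_*+|D|/2\leq1.16\,\gamma$ and
$|D|/\delta_m\leq0.54\,n^{3/2}/\sinh n$. Theorem~\ref{T1} is proved.

\section{The phase diagram with interactions}
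\label{S4}

Let $V$ be a Hermitian operator on $R$ consecutive spins that commutes with $P$,
and let $V_j$ be its translates. Assume that $\sum_jV_j$ is invariant under
reflection of the ring, and set
\begin{equation}
H_\lambda=H+\lambda\sum_{j=1}^NV_j .
\end{equation}
The choice $V=\sigma_1^z\sigma_2^z$ gives the XYZ ring in a field of
Ref.~\cite{Cat}. The choice $V=\sigma_1^x\sigma_3^x$ adds a next-nearest-neighbor
coupling. Below, $O(N^{-\infty})$ means $O(N^{-p})$ for every $p$, uniformly in
$h$, $\lambda$ and $m$.

\begin{theorem}\label{T2}
Fix $0<\gamma<1$ and $1-\gamma^2<\bar h<1$. There is a $\lambda_0>0$, depending
only on $\gamma$, $\bar h$ and $V$, such that the following holds for
$|\lambda|\leq\lambda_0$ and $|h|\leq\bar h$.

(a) For every odd $N\geq\max(3,R)$ there are exactly $N$ ground-state level
crossings, at fields $\bar h>h_0>\dots>h_{N-1}>-\bar h$. All are transversal.
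Between them the ground space has the parity, momenta and degeneracy listed in
Table~\ref{tab}.

(b) There are smooth functions $e_0(h,\lambda)$ and
$\cE(x,h,\lambda)=2\sqrt{Q(x)}+O(\lambda)$, independent of $N$, with the
following property. For large $N$, the spectrum in a window of fixed width above
the ground energy consists of the levels
\begin{equation}
E_m=Ne_0+\cE(x_m)+O(N^{-\infty})
\label{band}
\end{equation}
that fall in this window, each with the quantum numbers of level $m$.

(c) There are two fields $h_\pm=\pm(1-\gamma^2)+O(\lambda)$ that separate the
gapless phases as $N\to\infty$. For $h\notin(h_-,h_+)$ the ground state is unique
and has zero momentum. Its gap is of order $N^{-4}$ at $h=h_\pm$ and of order
$N^{-2}$ otherwise (phase I). For $h_-<h<h_+$ the gap is $O(N^{-2})$, and the
value $x_m$ of the ground level converges to a smooth function of $h$ that
increases from $-1$ to $1$ (phase II).
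\end{theorem}

Stability of the gap above a free-fermion vacuum is known \cite{Has,DRS}. It does
not suffice here, because the vacuum is not a state of the spin ring and the
levels to be ordered can be as close as $N^{-4}$. We therefore construct the
interacting one-particle band, with errors $O(N^{-\infty})$ in both channels at
once.

\subsection{Locality}

Because $V$ commutes with $P$, it is an even polynomial in the fermions on its
$R$ sites. In each channel we let $H_\lambda$ act on the full Fock space, with
that channel's boundary condition. The spin states are again those of odd
quasiparticle parity.

For $|h|\leq\bar h$ the coefficients in (\ref{bog}) are analytic and periodic in
$q$. Let $\eta_j$ be the Fourier transforms of the $\eta_q$. Then $c_j$ is a
linear combination of the $\eta_l$ and $\eta_l^\dagger$, with coefficients that
are smooth in $h$ and decay exponentially in $|j-l|$. We take the $\eta_j$ as
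fixed generators, so the vacuum $\Omega$ is a product state.

Consider a family of even or odd operators $A$, indexed by $N$, the channel,
$|h|\leq\bar h$ and $|\lambda|\leq1$. Call it \emph{quasi-local} if there are
polynomials $A^{(r)}$ in the modes $|j|\leq r$, smooth in $(h,\lambda)$ and
independent of $N$ and of the channel, such that
\begin{equation}
\|\partial(A-A^{(r)})\|\leq C_{p,\partial}\,r^{-p},\qquad1\leq r<N/2,
\label{ql}
\end{equation}
for every $p$ and every derivative $\partial$ in $(h,\lambda)$, including the one
of order zero. The Hamiltonian is the sum of the translates of an even Hermitian
quasi-local density $\mathfrak h$. For $\mathfrak h$ the errors in (\ref{ql}) are
exponentially small. Write $\tau_t(A)=e^{\ii tH_\lambda}Ae^{-\ii tH_\lambda}$.

\begin{lemma}\label{L3}
Let $A$ and $B$ be quasi-local, with $B$ even and Hermitian, and let
$\mathbf B=\sum_jB_j$. Then the following are quasi-local:

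(i) $[\mathbf B,A]$;

(ii) $\int\varphi(t)\tau_t(A)\,dt$, if $\varphi$ and its derivatives in $h$ are
bounded and decay faster than any power of $t$;

(iii) $U^\dagger AU$ and $UAU^\dagger$, where $\partial_\lambda U=\ii\mathbf BU$
and $U=1$ at $\lambda=0$.
\end{lemma}

\begin{proof}
We use the fermionic Lieb-Robinson bound \cite{NSY}. Let
$J(d)=e^{-cd}(1+d)^{-p}$ with $c\geq0$ and $p\geq2$. Take an even, possibly
time-dependent interaction whose terms containing two given sites at distance $d$
have total norm $O(J(d))$. Then, for disjointly supported $A$ and $B$ with $B$
even,
\begin{equation}
\|[A(t),B]\|\leq C\|A\|\,\|B\|\,e^{v|t|}
\sum_{j\in\operatorname{supp}A,\ l\in\operatorname{supp}B}J(\operatorname{dist}(j,l)).
\label{LR}
\end{equation}
For $H_\lambda$ we may take $c>0$. For $\mathbf B$ we may take $c=0$ and any $p$.

In each case, define the approximant of range $r$ by the same expression, with
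$A$ replaced by $A^{(r/4)}$ and each sum of translates truncated as
$\sum_{|j|\leq r/2}B_j^{(r/4)}$. This does not depend on $N$ or on the channel.
Part (i) follows because an even operator commutes with all operators supported
elsewhere.

For (ii) and (iii), Duhamel's formula expresses the error through commutators of
the truncated evolution of $A^{(r/4)}$ with the omitted terms. Up to a remainder
of norm $O(r^{-\infty})$, those terms lie at distance at least $r/8$ from the
support of $A^{(r/4)}$. By (\ref{LR}) the error is $O(r^{-\infty})$ in (iii). The
same holds for $\tau_t(A)$ when $|t|\leq c'r$, with a small constant $c'$. For
larger $|t|$ the error is $O(1)$, and hence $O(|t/r|^p)$. So $\tau_t(A)$ obeys
(\ref{ql}) with constants that grow polynomially in $t$.

Derivatives are handled by induction, using (i) and
\[
\partial\tau_t(A)=\tau_t(\partial A)
+\ii\int_0^t\tau_s\big([\partial H_\lambda,\tau_{t-s}(A)]\big)\,ds ,
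\]
together with the analogous formulas for $U$ and for the approximants. The
constants remain polynomial in $t$, so we may integrate against $\varphi$.
\end{proof}

\subsection{The dressed vacuum}

Let $\Delta>0$ be the minimum of $\omega$ over $q$ and $|h|\leq\bar h$, so that
the gap above $\Omega$ is at least $2\Delta$ at $\lambda=0$. We use the spectral
flow \cite{HW,BMNS}. There is a bounded real function $\varphi_\Delta$, decaying
faster than any power, with the following property. Put
$B=\int\varphi_\Delta(t)\tau_t(V)\,dt$ and define $U$ as in Lemma~\ref{L3}(iii).
Then $U\Omega$ is the Fock-space ground state of $H_\lambda$, provided that the
ground state stays nondegenerate with gap at least $\Delta$ between $0$ and
$\lambda$. The unitary $U$ commutes with translations and with the parity.

Assume this gap condition for the moment. The next step follows the relative-bound
method of Refs.~\cite{MZ,Has}. Take a real Schwartz function $\rho$ with
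$\int\rho=1$ whose Fourier transform is supported in $(-\Delta,\Delta)$. Define
\[
G(\lambda)=U^\dagger\left(\int\rho(t)\tau_t(\mathfrak h)\,dt\right)U,\qquad
e(\lambda)=\langle\Omega|G(\lambda)|\Omega\rangle .
\]
Then $\sum_jG_j=U^\dagger H_\lambda U$, and the gap condition gives
$G\Omega=e\Omega$. By Lemma~\ref{L3}, $G$ is quasi-local. Hence
$e=e_0(h,\lambda)+O(N^{-\infty})$, together with its derivatives, where $e_0$ is
the same in both channels.

Put $W=G(\lambda)-e(\lambda)-G(0)+e(0)$. Then $W\Omega=0$, and
\[
H':=U^\dagger H_\lambda U-Ne=H_1+\sum_jW_j,\qquad
H_1=\sum_q2\omega(q)\,\eta_q^\dagger\eta_q .
\]
Let $W_{[r]}$ be the vacuum expectation of $W$ over the modes $|j|>r$. It is even
and Hermitian, and it annihilates $\Omega$. Applying (\ref{ql}) to
$\partial_\lambda W$ gives $\|W\|\leq C|\lambda|$ and
$\|W-W_{[r]}\|\leq C_p|\lambda|r^{-p}$. So $W$ is a telescoping sum of terms
$W_{[r]}-W_{[r-1]}$ of norm $O(|\lambda|r^{-p})$, each annihilating the vacuum of
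the modes $|j|\leq r$. Such a term is bounded above and below by plus and minus
its norm times $\sum_{|j|\leq r}\eta_j^\dagger\eta_j$. Summing over $r$ and over
translates, we obtain
\begin{equation}
(1-C|\lambda|)H_1\leq H'\leq(1+C|\lambda|)H_1 ,
\label{rel}
\end{equation}
with $C$ independent of $N$.

We require $C\lambda_0\leq0.01$. Then (\ref{rel}) improves the assumed gap from
$\Delta$ to $1.98\Delta$. By continuity in $\lambda$ at fixed $N$, the gap
condition holds for all $|\lambda|\leq\lambda_0$.

\subsection{The one-particle band}

Choose a smooth function $\mu(h)$ within one percent of $\min_q2\omega(q)$.
Consider the states of odd quasiparticle parity and momentum $k$ relative to the
vacuum. On them $H_1$ has the eigenvector $\eta_k^\dagger\Omega$ with eigenvalue
$2\omega(k)$. All its other eigenvectors contain at least three quasiparticles.

By (\ref{rel}) and the min-max principle, the second eigenvalue of $H'$ in this
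sector exceeds $2.9\mu$. If $2\omega(k)\leq2\mu$, the first eigenvalue
$\varepsilon(k)$ is within one percent of $2\omega(k)$. If $2\omega(k)>1.5\mu$,
it exceeds $1.48\mu$.

We extract $\varepsilon(k)$ with an energy filter, in the spirit of
Ref.~\cite{Hae}. Let $f(E)$ be a smooth compactly supported function of $E/\mu$,
equal to $1$ for $0\leq E\leq2.2\mu$ and to $0$ for $E\geq2.8\mu$. Define
\[
Z(k)=\langle\Omega|\eta_kf(H')\eta_k^\dagger|\Omega\rangle,\qquad
Y(k)=\langle\Omega|\eta_kH'f(H')\eta_k^\dagger|\Omega\rangle .
\]
For $2\omega(k)\leq2\mu$ only one eigenvalue contributes, so $Y=\varepsilon Z$.

Write $f(E)=\int\hat f(t)e^{\ii tE}dt$, and in the next two formulas let $\eta_j$
denote the site operators. Since $H'\Omega=0$,
\[
f(H')\eta_{j=0}^\dagger\Omega=A_f\Omega,\qquad
A_f=U^\dagger\left(\int\hat f(t)\,\tau_t(U\eta_{j=0}^\dagger U^\dagger)\,dt\right)U .
\]
The operator $A_f$ is quasi-local by Lemma~\ref{L3}. By translation invariance,
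\[
Z(k)=\sum_{|j|<N/2}e^{\ii kj}\langle\Omega|\eta_jA_f|\Omega\rangle .
\]
Now $\langle\Omega|\eta_jA_f^{(r)}|\Omega\rangle=0$ for $|j|>r$. By (\ref{ql}),
the Fourier coefficients of $Z$ decay faster than any power of $j$, and they
converge as $N\to\infty$ with error $O(N^{-\infty})$. The same is true of their
derivatives. Thus $Z=Z_\infty(k,h,\lambda)+O(N^{-\infty})$, where $Z_\infty$ is
smooth and the same in both channels. The argument applies equally to $Y$.

At $\lambda=0$ we have $Z_\infty=1$ and $Y_\infty=2\omega$ wherever
$2\omega\leq2\mu$. After reducing $\lambda_0$, we have $Z_\infty\geq1/2$ there.
Let $0\leq\chi\leq1$ be a smooth function of $2\omega(k)/\mu$, equal to $1$ below
$1.5$ and to $0$ above $1.9$. Define
\[
\cE=2\omega+\chi\left(\frac{Y_\infty}{Z_\infty}-2\omega\right),\qquad
\tilde E_m=Ne+2\omega_m+\chi\,\big(\varepsilon(m\theta)-2\omega_m\big),
\]
where $e$ is taken in the channel of level $m$.

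Reflection symmetry gives $\varepsilon(k)=\varepsilon(-k)$ for every $N$, so
$\cE$ is even in $k$. A smooth even periodic function of $k$ is a smooth function
of $x=\cos k$ on $[-1,1]$. Hence $\cE=2\sqrt Q+O(\lambda)$, together with all
derivatives in $x$ and $h$. The numbers $\tilde E_m$ satisfy (\ref{band}), also
after differentiation in $h$.

For large $N$, the bounds on $\varepsilon$ show that the spectrum of the spin
ring below $Ne_0+1.4\mu$ consists exactly of the $\tilde E_m$ below that value.
The ground energy is below $Ne_0+1.1\mu$. This proves part (b).

\subsection{The gapless phases I and II}

The function $\cE$ need not be convex in $x$, but its square is. Indeed
$\cQ=\cE^2/4=Q+O(\lambda)$, while $\partial_x^2Q=2\kappa^2$ and
$\partial_x\partial_hQ=-2$. For small $\lambda_0$ we therefore have
\begin{equation}
\partial_x^2\cQ\geq\kappa^2,\qquad\partial_x\partial_h\cQ\leq-1 .
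\label{convex}
\end{equation}
Since $\delta_m\geq4/N^2$, equation (\ref{band}) gives
\[
\Phi_m:=\frac{\cE(x_m)+\cE(x_{m+1})}{4\delta_m}\,(\tilde E_{m+1}-\tilde E_m)
=-\frac1{\delta_m}\int_{x_{m+1}}^{x_m}\partial_x\cQ\,dx+O(N^{-\infty}),
\]
again together with the derivative in $h$. So there is an $N_0$, independent of
$\lambda$, such that for $N\geq N_0$
\[
\partial_h\Phi_m\geq\tfrac12,\qquad
\Phi_{m+1}-\Phi_m\geq\tfrac12\kappa^2(\delta_m+\delta_{m+1})-O(N^{-\infty})>0 .
\]
Also $\Phi_m=2h-\kappa^2(x_m+x_{m+1})+O(\lambda)+O(N^{-\infty})$. Because
$\bar h>\kappa^2$, each $\Phi_m$ changes sign in $(-\bar h,\bar h)$ if
$\lambda_0$ is small and $N_0$ is large.

Each $\Phi_m$ thus has exactly one zero $h_m$, this zero is simple, and
$h_{m+1}<h_m$. For $h_m<h<h_{m-1}$ the sequence $\tilde E_l$ decreases up to
$l=m$ and increases afterwards. This proves part (a) for $N\geq N_0$.

For the finitely many $N<N_0$ we use Theorem~\ref{T1}. At $\lambda=0$ the ground
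states are simple within their sectors of parity and momentum. The crossings are
transversal, lie inside $(-\bar h,\bar h)$, and involve just two levels, of
opposite parity. These properties persist for small $\lambda$ by
finite-dimensional perturbation theory, and reflection keeps the doublets
degenerate. One more reduction of $\lambda_0$ completes part (a).

For part (c), define $h_\pm$ by $\partial_x\cQ(\pm1,h_\pm)=0$. By (\ref{convex})
these fields are unique, and $h_\pm=\pm\kappa^2+O(\lambda)$.

For $h\geq h_+$ and large $N$ we have $\Phi_0>0$, so level $0$ is the ground
state. Its gap is of order $\delta_0\Phi_0$. Here $\Phi_0$ is of order $1$ for
$h>h_+$ and of order $\delta_0$ at $h=h_+$. This gives the gaps $N^{-2}$ and
$N^{-4}$. The case $h\leq h_-$ is the same.

For $h_-<h<h_+$ the minimum of $\cQ$ is at an interior point $x_*(h)$. By
(\ref{convex}) and the implicit function theorem, $x_*$ is smooth and increases
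from $-1$ to $1$. The few lowest levels have $x_m-x_*=O(1/N)$, so their energies
differ by $O(N^{-2})$. Theorem~\ref{T2} is proved.

\section{Conclusion}
\label{S5}

We have completed the ground-state analysis of the a-cycle problem for the XY
model with ring frustration. First, for every odd $N$ and $0<\gamma<1$, the two
channels alternate through exactly $N$ transversal crossings, with no skipped
level and no re-entrance. The crossing fields obey the explicit bounds
(\ref{window}) and (\ref{loc}). Secondly, this staircase does not depend on
integrability. It survives every weak finite-range interaction with the
symmetries of the ring, as do the two gapless phases and the $N^{-4}$ gap on
their common boundary.

The threshold $\lambda_0$ is independent of $N$, but we have not shown it to be
uniform as $\gamma\to0$, $\gamma\to1$ or $\bar h\to1$. Whether the staircase
persists in the whole chiral region found numerically in Ref.~\cite{Cat} remains
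open.

\end{document}
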